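\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}
\newtheorem{eje}[teo]{Examples}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}

\begin{document}
\title{Restricted weak-type conditions and the normability of capacitary and multidimensional Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
We characterize the monotone set functions $c$ for which the Lorentz space $L^{p,q}(c)$, $1<q\le\infty$, is normable. The condition is a covering form of the restricted weak-type condition $R_r$, for some $r<p$, and the equivalent norm is always given by a maximal function. We then solve the normability problem for the two-dimensional Lorentz spaces $\Lambda^p_2(w)$, for all weights and all $p$. If $p>1$ the answer, in every dimension, is the boundedness of the Hardy operator on decreasing functions. If $p=1$ it is a pair of conditions which is neither stronger nor weaker than the weak-type Hardy inequality.

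\bigskip\noindent
{\bf Mathematics Subject Classification 2020:} 46E30, 26D15, 28A12

\bigskip\noindent
{\bf Keywords:} Lorentz spaces, normability, capacities, Hardy operator, multidimensional rearrangement.

\section{Introduction}

Whether a classical weighted Lorentz space has an equivalent norm is decided by an inequality for the Hardy operator on decreasing functions (see \cite{Sa}, \cite{CGS} and \cite{So}). Mart\'\i n and Soria \cite{MS} brought the restricted weak-type classes $R_p$ into this correspondence, and showed that even for $p=1$ the norm can be written with the maximal function. In all these spaces the size of a level set depends only on its measure. Much less is known without this property. For a general capacity, Choquet's theorem \cite{Ch} tells when the defining integral is itself subadditive (see \cite{CMS} for the resulting Lorentz spaces, and \cite{BoS} for those built on a general rearrangement). Equivalent norms have been found for particular capacities, as in \cite{OP}, but we know of no general criterion. For the multidimensional spaces $\Lambda^p_n(w)$ the question was stated as an open problem by Barza, Kami\'nska, Persson and Soria \cite{BKPS}. They settled the case of product weights with $p>1$, and proved that the Hardy inequality is sufficient for general weights. We show here that the correspondence between normability and the classes $R_p$ holds for every monotone set function, and we answer their question.

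\medskip
In section 2 we extend $R_p$ to capacities and characterize the normability of $L^{p,q}(c)$ for $q>1$ (see Theorem~\ref{main}). In section 3 we deduce that $\Lambda_n^p(w)$, $p>1$, is normable exactly when $w\in B_p(\R^n_+)$ (see Theorem~\ref{bpn}), and we also treat the weak-type spaces for all $p>0$. Section 4 deals with the endpoint, which needs a different method. We characterize the normability of $\Lambda^1_2(w)$ for every weight (see Theorem~\ref{endpoint}), and that of $\Lambda^1_n(w)$ for product weights. Among the spaces $\Lambda^p_n(w)$, the only case that we leave open is $p=1$ with $n\ge3$ and $w$ not a product. The closing examples show which features of the one-dimensional theory are lost at the endpoint.

\medskip
The words positive, increasing and decreasing are used in the wide sense, and a function of several variables is decreasing if it is so in each variable. A weight on $\R^n_+$ is a positive function, integrable on bounded sets and not zero almost everywhere. We write $w(E)=\int_Ew$ and, when $n=1$, $W(t)=\int_0^tw$. Sets and functions on $\R^n$ are Borel, and null sets are ignored there. We put $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The letter $C$ stands for constants that may change from line to line, and $A\approx B$ means $A\le CB$ and $B\le CA$. Basic facts on rearrangements can be found in \cite{BS}.

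\section{The spaces $L^{p,q}(c)$}

We first define the spaces and recall the classical results which serve as a model.

\begin{defin}
A capacity on a measurable space $(\Omega,\Sigma)$ is any increasing function $c:\Sigma\to[0,\infty]$ with $c(\emptyset)=0$. For $0<p<\infty$ and $0<q\le\infty$, the space $L^{p,q}(c)$ consists of the measurable functions for which
$$
\|f\|_{p,q}=\bigg(q\int_0^\infty\lambda^{q-1}c(\{|f|>\lambda\})^{q/p}\,d\lambda\bigg)^{1/q}
$$
is finite. If $q=\infty$ we take $\|f\|_{p,\infty}=\sup_{\lambda>0}\lambda\,c(\{|f|>\lambda\})^{1/p}$. The space is normable if there is a constant $K$ such that, for every finite family of functions,
\begin{equation}\label{triangle}
\Big\|\sum_jf_j\Big\|_{p,q}\le K\sum_j\|f_j\|_{p,q}.
\end{equation}
\end{defin}

Inequality (\ref{triangle}) holds if and only if $L^{p,q}(c)$ is a linear space with an equivalent seminorm, as one sees by taking the infimum of $\sum_j\|f_j\|_{p,q}$ over the decompositions $f=\sum_jf_j$. Note that $\|\chi_E\|_{p,q}=c(E)^{1/p}$. If we set
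$$
f^*_c(t)=\big|\{\lambda>0:c(\{|f|>\lambda\})>t\}\big|,
$$
then $\|f\|_{p,q}$ is a constant multiple of $\|t^{1/p}f_c^*(t)\|_{L^q(dt/t)}$.

For $c(E)=W(|E|)$ on $\R^n$, the choices $q=p$ and $q=\infty$ give the classical spaces $\Lambda^p(w)$ and $\Lambda^{p,\infty}(w)$. The relevant classes of weights are defined by
$$
B_p:\ \int_s^\infty\Big(\frac st\Big)^pw(t)\,dt\le CW(s)\quad(s>0),\qquad
R_p:\ \frac{W(t)}{t^p}\le C\,\frac{W(s)}{s^p}\quad(0<s<t).
$$
The first characterizes the boundedness of the Hardy operator on the cone $L^p_{\rm dec}(w)$ of positive decreasing functions \cite{AM}, and the second its restricted weak type \cite{Ne}. Moreover $B_p=\bigcup_{r<p}R_r$ (see \cite{AM}, \cite{Ne}).

\begin{teo}[\cite{Sa}, \cite{So}, \cite{CGS}]\label{classical}
Let $w$ be a weight on $\R_+$.

\smallskip\noindent
(i) If $p>1$, then $\Lambda^p(w)$ is normable if and only if $w\in B_p$.

\smallskip\noindent
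(ii) If $p>0$, then $\Lambda^{p,\infty}(w)$ is normable if and only if $w\in B_p$.

\smallskip\noindent
(iii) $\Lambda^1(w)$ is normable if and only if $w\in R_1$. In this case $W$ is equivalent to the primitive of a decreasing weight.
\end{teo}

The condition $B_p$ has no obvious meaning for a capacity, but $R_p$ does.

\begin{defin}
Let $r>0$. A capacity $c$ belongs to $R_r$ if there is a constant $K\ge1$ such that
\begin{equation}\label{cover}
\chi_E\le\sum_{j=1}^m\alpha_j\chi_{E_j},\qquad\alpha_j>0,
\end{equation}
always implies
$$
c(E)\le K\Big(\sum_{j=1}^m\alpha_j\Big)^r\max_jc(E_j).
$$
\end{defin}

For $c(E)=W(|E|)$ this is the condition $w\in R_r$. Indeed, (\ref{cover}) gives $|E|\le(\sum_j\alpha_j)\max_j|E_j|$, and for the converse one cuts $E$ into $m$ parts of equal measure.

Our first lemma reduces coverings to unions. Arguments of this kind appear in Kalton's work on $L$-convex lattices \cite{Ka}.

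\begin{lem}\label{random}
Assume (\ref{cover}) with $E\ne\emptyset$, and let $A=\sum_j\alpha_j$. Then $\frac12\chi_E$ is bounded by a convex combination of functions $\chi_U$, where each $U$ is the union of at most $2A$ of the sets $E_j$.
\end{lem}

\begin{proof}
We have $A\ge1$, so $N=\lceil A\rceil\le2A$. Choose $N$ indices independently, taking $j$ with probability $\alpha_j/A$, and let $U$ be the union of the chosen sets. A point of $E$ lies outside $U$ with probability at most $(1-1/A)^N<1/2$. Hence the expectation of $\chi_U$ is at least $\frac12\chi_E$.
\end{proof}

The next lemma is the source of the strict inequality $r<p$. Its test functions are modelled on the standard proof that $L^{1,\infty}$ is not normable.

\begin{lem}\label{gain}
Let $1<q\le\infty$. If $L^{1,q}(c)$ is normable, there exist $0<\rho<1$ and $C$ such that, for all $m$ and all $E_1,\dots,E_m\in\Sigma$,
$$
c(E_1\cup\dots\cup E_m)\le Cm^\rho\max_jc(E_j).
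$$
\end{lem}

\begin{proof}
Let $\kappa(m)$ be the least constant $\kappa\ge1$ for which $c(E_1\cup\dots\cup E_m)\le\kappa\max_jc(E_j)$ always holds. Then $\kappa$ is increasing, $\kappa(mm')\le\kappa(m)\kappa(m')$, and $\kappa(m)\le Km$ by (\ref{triangle}).

To improve the last bound, we may take the sets $E_j$ disjoint, with $b=\max_jc(E_j)$ finite. Reading the indices modulo $m$, define
$$
f_i=\sum_{j=1}^m\frac1j\,\chi_{E_{i+j}},\qquad i=1,\dots,m.
$$
The set $\{f_i>\lambda\}$ is empty if $\lambda\ge1$, and it is always a union of at most $\min(m,1/\lambda)$ of the $E_j$. Its capacity is thus at most $Kb\min(m,1/\lambda)$, and so
$$
\|f_i\|_{1,q}\le Kb\,(1+q\log m)^{1/q},
$$
where the last factor is $1$ if $q=\infty$. On the other hand $\sum_if_i\ge\log m$ on $\bigcup_jE_j$. By (\ref{triangle}),
$$
c\Big(\bigcup_jE_j\Big)\le K^2m\,\frac{(1+q\log m)^{1/q}}{\log m}\,b .
$$
Since $q>1$, this shows that $\kappa(m)/m\to0$. Hence $\kappa(m_0)\le m_0^\rho$ for some $m_0\ge2$ and $0<\rho<1$. Submultiplicativity and monotonicity now give $\kappa(m)\le(m_0m)^\rho$ for every $m$.
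\end{proof}

We also need a substitute for the maximal function.

\begin{defin}
For $r,t>0$, let $\M_r(t)$ be the set of finitely additive positive measures $\mu$ on $\Sigma$ such that
$$
\mu(E)\le\min\big(1,(c(E)/t)^{1/r}\big),\qquad E\in\Sigma.
$$
The maximal function of $f$ is
$$
f^{**}_{c,r}(t)=\sup_{\mu\in\M_r(t)}\int_\Omega|f|\,d\mu=\sup_{\mu\in\M_r(t)}\int_0^\infty\mu(\{|f|>\lambda\})\,d\lambda .
$$
\end{defin}

This expression is subadditive in $f$ and decreasing in $t$, and
\begin{equation}\label{upper}
f^{**}_{c,r}(t)\le\int_0^\infty\min\Big(1,\big(c(\{|f|>\lambda\})/t\big)^{1/r}\Big)\,d\lambda=\int_0^1f_c^*(\tau^rt)\,d\tau .
\end{equation}
When $c$ is Lebesgue measure and $r=1$, it is the usual $f^{**}$. The lower bound rests on a Hahn--Banach argument in the manner of Kelley \cite{Ke} (see also \cite{KM}).

\begin{lem}\label{measure}
Let $c\in R_\rho$ and $r>\rho$. There is $\eta>0$ such that, whenever $c(E)>t>0$, some $\mu\in\M_r(t)$ satisfies $\mu(E)\ge\eta$. In particular, $f_{c,r}^{**}\ge\eta f_c^*$.
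\end{lem}

\begin{proof}
Dividing $c$ by $t$ does not change its $R_\rho$ constant $K$, so we may take $t=1$. For a bounded measurable function $g$, let
$$
P(g)=\inf\Big\{\sum_j\alpha_j\min\big(1,c(E_j)^{1/r}\big):\ g\le\sum_j\alpha_j\chi_{E_j},\ \alpha_j>0\Big\},
$$
the sums being finite. The functional $P$ is sublinear and vanishes on negative functions. By the Hahn--Banach theorem there is a linear functional below $P$ that agrees with $P$ at $\chi_E$. It is positive, and it defines a measure $\mu\in\M_r(1)$ with $\mu(E)=P(\chi_E)$. It remains to bound $P(\chi_E)$ from below.

Suppose that $P(\chi_E)<\eta\le1/2$, and take a covering (\ref{cover}) which shows this. The sets with $c(E_j)\ge1$ have total coefficient less than $1/2$. We discard them, so that now $\sum_j\alpha_j\chi_{E_j}>1/2$ on $E$. Choose $b_j\in(c(E_j),1)$ with $\sum_j\alpha_jb_j^{1/r}<\eta$, and let
$$
J_l=\{j:2^{-l-1}<b_j\le2^{-l}\},\qquad l\in\N_0.
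$$
Then $\sum_{j\in J_l}\alpha_j\le\eta\,2^{(l+1)/r}$. Fix $\gamma>0$ with $\beta=1-\rho/r-\gamma\rho>0$, and define $\varepsilon$ by $\varepsilon\sum_{l\ge0}2^{-\gamma l}=1/2$. The sets
$$
F_l=\Big\{\sum_{j\in J_l}\alpha_j\chi_{E_j}\ge\varepsilon2^{-\gamma l}\Big\}
$$
cover $E$, and only finitely many of them are nonempty. The condition $R_\rho$ gives
$$
c(F_l)\le K\big(\varepsilon^{-1}2^{\gamma l}\eta\,2^{(l+1)/r}\big)^\rho\,2^{-l}=C\eta^\rho2^{-\beta l}.
$$

By $R_\rho$ again, $c(F\cup F')\le B\max(c(F),c(F'))$ with $B=2^\rho K$. Take $L\in\N$ with $2^{\beta L}\ge B$, and let $G_i$ be the union of the $F_l$ with $iL\le l<(i+1)L$. Then $c(G_i)\le CKL^\rho\eta^\rho B^{-i}$. Splitting off $G_0,G_1,\dots$ one at a time, we obtain
$$
1<c(E)\le\max_{i\ge0}B^{i+1}c(G_i)\le C\eta^\rho,
$$
with $C$ depending only on $K$, $\rho$ and $r$. This is impossible if $\eta$ is small.

For the last assertion, apply the first one to $E=\{|f|>\lambda\}$ with $0<\lambda<f^*_c(t)$.
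\end{proof}

These lemmas combine into the general characterization.

\begin{teo}\label{main}
Let $c$ be a capacity, $0<p<\infty$ and $1<q\le\infty$. The following statements are equivalent:

\medskip\noindent
(a) $L^{p,q}(c)$ is normable.

\medskip\noindent
(b) $c\in R_r$ for some $r<p$.

\medskip\noindent
(c) There are $r<p$ and a family $\M$ of finitely additive positive measures such that $c(E)^{1/r}\approx\sup_{\mu\in\M}\mu(E)$ for all $E\in\Sigma$.

\medskip\noindent
(d) For some $r<p$, $\ \|f\|_{p,q}\approx\|t^{1/p}f^{**}_{c,r}(t)\|_{L^q(dt/t)}$.
\end{teo}

\begin{proof}
Assume (a). Since $L^{p,q}(c)=L^{1,q}(c^{1/p})$, and $c\in R_r$ if and only if $c^{1/p}\in R_{r/p}$, we may suppose that $p=1$. Given a covering (\ref{cover}) of a nonempty set, we apply (\ref{triangle}) to the convex combination in Lemma~\ref{random}, and then use Lemma~\ref{gain}:
$$
c(E)\le2K\max_Uc(U)\le C(2A)^\rho\max_jc(E_j).
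$$
Thus $c\in R_\rho$ with $\rho<1$, which is (b).

Assume now that $c\in R_\rho$ with $\rho<p$, and fix $r\in(\rho,p)$. By Lemma~\ref{measure}, (\ref{upper}) and Minkowski's inequality,
$$
\eta\,\|t^{1/p}f^*_c\|_{L^q(dt/t)}\le\|t^{1/p}f^{**}_{c,r}\|_{L^q(dt/t)}\le\Big(\int_0^1\tau^{-r/p}\,d\tau\Big)\|t^{1/p}f^*_c\|_{L^q(dt/t)},
$$
and (d) follows. The same lemma gives (c), with $\M=\bigcup_{t>0}t^{1/r}\M_r(t)$.

Finally, (d) implies (a) because $f^{**}_{c,r}$ is subadditive, and (c) implies (b) by integrating (\ref{cover}) against each $\mu\in\M$.
\end{proof}

\begin{cor}
For every capacity $c$ there is $p_c\in[0,\infty]$ such that, for all $1<q\le\infty$, the space $L^{p,q}(c)$ is normable if and only if $p>p_c$.
\end{cor}

\begin{proof}
Take $p_c=\inf\{r:c\in R_r\}$.
\end{proof}

\begin{obs}
Theorem~\ref{main} contains parts (i) and (ii) of Theorem~\ref{classical}. It also applies to the spaces of \cite{BoS}, for which $c(E)$ is the weighted measure of the rearranged set. The restriction $q>1$ is essential. If $L^{p,1}(c)$ is normable then $c\in R_p$, directly from (\ref{triangle}). The space $L^1$ shows that $p$ cannot be lowered here, and Examples~\ref{examples}~(i) shows that $R_p$ is not sufficient.
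\end{obs}

\section{The spaces $\Lambda^{p,q}_n(w)$}

We now express Theorem~\ref{main} in terms of the weight, for the spaces introduced in \cite{BPS}.

\begin{defin}
Given $f$ on $\R^n$, let $f^*$ be the function on $\R^n_+$ obtained by taking the decreasing rearrangement of $|f|$ in $x_n$, then in $x_{n-1}$, and so on down to $x_1$ (see \cite{Bl}). For a set $E$ we define $E^*$ by $\chi_{E^*}=(\chi_E)^*$, so that $\{f^*>\lambda\}=\{|f|>\lambda\}^*$. If $w$ is a weight on $\R^n_+$, we put
$$
c_w(E)=w(E^*),\qquad\Lambda_n^{p,q}(w)=L^{p,q}(c_w),\qquad\Lambda^p_n(w)=\Lambda_n^{p,p}(w).
$$
The functional of $\Lambda_n^{p,q}(w)$ is thus $\|f^*\|_{L^{p,q}(w)}$.
\end{defin}

A set $D\subset\R^n_+$ is called decreasing if $\chi_D$ is decreasing. Products of vectors are taken coordinatewise, and for $k\in\N^n$ we write $2^k=(2^{k_1},\dots,2^{k_n})$ and $|k|=k_1+\dots+k_n$. The Hardy operator is
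$$
Sf(x)=\int_{(0,1)^n}f(\tau x)\,d\tau,\qquad x\in\R^n_+.
$$
If $f$ is positive and decreasing, a dyadic splitting of the cube gives
\begin{equation}\label{dyadic}
Sf(x)\le\sum_{k\in\N^n}2^{-|k|}f(2^{-k}x).
\end{equation}
The weights for this operator were found by Arcozzi, Barza, Garcia-Domingo and Soria.

\begin{teo}[\cite{ABGS}]\label{abgs}
Let $0<p<\infty$. Then $S:L^p_{\rm dec}(w)\to L^p(w)$ is bounded if and only if $w\in B_p(\R^n_+)$, that is,
$$
\int_{\R^n_+\setminus D}(S\chi_D)^p\,w\le Cw(D)\qquad\text{for every decreasing set }D.
$$
\end{teo}

Let $f^{**}$ be defined like $f^*$, but taking at each step the one-dimensional maximal function in place of the rearrangement. The following facts are proved in \cite{BKPS} for $n=2$.

\begin{lem}\label{iterated}
The map $f\mapsto f^{**}$ is subadditive, and $f^*\le f^{**}\le Sf^*$.
\end{lem}

\begin{proof}
In one variable the maximal function is monotone, dominates the rearrangement, and satisfies Minkowski's integral inequality. These three properties pass to the iterates. The upper bound is an equality for $n=1$. For $n>1$, let $g(\cdot,t)$ be the rearrangement of $f$ in $x_n$, evaluated at $t$. By induction,
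$$
f^{**}(\cdot,t)=\Big(\int_0^1g(\cdot,\tau t)\,d\tau\Big)^{**}\le\int_0^1\big(g(\cdot,\tau t)\big)^{**}\,d\tau\le Sf^*(\cdot,t).\qedhere
$$
\end{proof}

\begin{teo}\label{multi}
Let $0<p<\infty$ and $1<q\le\infty$. The space $\Lambda_n^{p,q}(w)$ is normable if and only if there are $0<r<p$ and $K$ such that
\begin{align}
w(aD)&\le K(a_1\cdots a_n)^r\,w(D),\label{dil}\\
w(D_1\cup\dots\cup D_m)&\le Km^r\max_jw(D_j),\label{uni}
\end{align}
for all $a\in\N^n$ and all decreasing sets $D,D_1,\dots,D_m$.
\end{teo}

\begin{proof}
If the space is normable, then $c_w\in R_r$ for some $r<p$ by Theorem~\ref{main}, and (\ref{uni}) is immediate. For (\ref{dil}) we may assume, by monotone convergence, that $D\subset(0,L)^n$. Let $E$ be the union of the translates $D+Lk$, where $k_i\in\{0,\dots,a_i-1\}$. Rearranging one variable at a time we find that $E^*=aD$. Since each translate has capacity $w(D)$, the condition $R_r$ gives (\ref{dil}).

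Conversely, assume (\ref{dil}) and (\ref{uni}), and fix $\sigma\in(r,p)$. By Theorem~\ref{main} it suffices to show that $c_w\in R_\sigma$. Take a covering (\ref{cover}), and let $A=\sum_j\alpha_j$ and $D_j=E_j^*$. Lemma~\ref{iterated} and (\ref{dyadic}) give
$$
\chi_{E^*}\le\sum_j\alpha_jS\chi_{D_j}\le\sum_{k\in\N^n}2^{-|k|}\sum_j\alpha_j\chi_{2^kD_j}.
$$
Choose $\gamma>0$ with $\sigma(1-\gamma)>r$, and $\varepsilon>0$ with $\varepsilon\sum_k2^{-\gamma|k|}<1$. Then $E^*$ is covered by the sets
$$
G_k=\Big\{\sum_j\alpha_j\chi_{2^kD_j}\ge\varepsilon2^{(1-\gamma)|k|}\Big\}.
$$
Put $A_k=A\varepsilon^{-1}2^{-(1-\gamma)|k|}$. If $G_k$ is not empty, then $A_k\ge1$. Applying Lemma~\ref{random} to $G_k$, integrating against $w$, and using (\ref{uni}) and (\ref{dil}), we get
$$
w(G_k)\le2K(2A_k)^r\max_jw(2^kD_j)\le CA_k^\sigma\,2^{r|k|}\max_jw(D_j).
$$
By the choice of $\gamma$ we can sum in $k$, and so $w(E^*)\le CA^\sigma\max_jw(D_j)$.
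\end{proof}

For $p>1$ this gives the full analogue of Sawyer's theorem.

\begin{teo}\label{bpn}
Let $w$ be a weight on $\R^n_+$ and $1<p<\infty$. The following statements are equivalent:

\medskip\noindent
(a) $\Lambda^p_n(w)$ is normable.

\medskip\noindent
(b) $\Lambda^{p,\infty}_n(w)$ is normable.

\medskip\noindent
(c) $w\in B_p(\R^n_+)$.

\medskip\noindent
(d) $\|f^*\|_{L^p(w)}\approx\|f^{**}\|_{L^p(w)}$.
\end{teo}

\begin{proof}
Statements (a) and (b) are equivalent by Theorem~\ref{main}. If they hold and $f$ is positive and decreasing, then (\ref{dil}), applied to the level sets of $f$, shows that
$$
\|f(2^{-k}\,\cdot)\|_{L^p(w)}\le K^{1/p}2^{r|k|/p}\|f\|_{L^p(w)}.
$$
As $r<p$, it follows from (\ref{dyadic}) that $S$ is bounded on $L^p_{\rm dec}(w)$, and (c) holds by Theorem~\ref{abgs}. The remaining implications are those of \cite{BKPS}: Theorem~\ref{abgs} and Lemma~\ref{iterated} show that (c) implies (d), and (d) implies (a) because $f^{**}$ is subadditive.
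\end{proof}

\begin{obs}
(i) If $q<1$, then $\Lambda^{p,q}_n(w)$ is never normable (see \cite{BPS} for $q=p$). Indeed, by continuity there are cubes $Q_k=(0,\ell_k)^n$ with $w(Q_k)=\varepsilon2^{-kp}$. The functions $2^k\chi_{Q_k}$ all have the same size, and the sum of $N$ of them is at least $C^{-1}N^{1/q}$ times as large.

\medskip
(ii) Condition (\ref{uni}) is automatic if $n=1$ or $r\ge1$, but not otherwise. Let $n\ge2$ and $w=w_1(x_1)\cdots w_n(x_n)$. Choose $s_j,t_j$ with $W_1(s_j)=\varepsilon2^{-j}$ and $W_2(t_j)=\varepsilon2^{j-m}$, and fix a large cube $Q=(0,\ell)^{n-2}$. The boxes $(0,s_j)\times(0,t_j)\times Q$, $1\le j\le m$, have the same $w$-measure, and their union has at least $m/2$ times that measure. Hence $\Lambda^{p,\infty}_n(w)$ is not normable for any $p\le1$, in contrast with Theorem~\ref{classical}~(ii).
\end{obs}

\section{Equivalent norms at the endpoint}

It remains to study $\Lambda^1_2(w)$. The same argument covers the spaces $\Lambda_2^{p,1}(w)$, $1\le p<\infty$, whose one-dimensional versions are normable exactly when $w\in R_p$. We therefore fix $p\ge1$ and write
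$$
\|f\|=\|f^*\|_{L^{p,1}(w)}=\int_0^\infty w(\{f^*>\lambda\})^{1/p}\,d\lambda .
$$
Recall that $\|\cdot\|_{L^{p,1}(w)}$ itself is subadditive \cite{Lo}.

In one dimension the norm is obtained by passing to a decreasing weight. In the plane it may be impossible to make $w$ decreasing in the first variable (see Examples~\ref{examples}~(iii)). We use instead a combinatorial lemma. Its selection rule is adapted from the streaming algorithm for weighted matchings of Feigenbaum, Kannan, McGregor, Suri and Zhang \cite{FKMSZ}.

Let $X$ and $Y$ be finite sets. A matching is a set of pairs $(x,s)\in X\times Y$ in which no $x$ and no $s$ is repeated. Let $V:Y\times\N_0\to[0,\infty)$ be increasing in the second variable, with $V(s,0)=0$. For $\phi:X\to\N_0$ define
\begin{equation}\label{nu}
\nu(\phi)=\max_{\pi\ {\rm matching}}\ \sum_{(x,s)\in\pi}V(s,\phi(x)).
\end{equation}

\begin{lem}\label{greedy}
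Given $\phi_1\le\dots\le\phi_M$, there are bounded increasing functions $G_x:\N_0\to[0,\infty)$, with $G_x(0)=0$, such that $g(\phi)=\sum_{x\in X}G_x(\phi(x))$ satisfies
$$
g(\phi)\le4\nu(\phi)\quad\text{for every }\phi,\qquad\qquad\nu(\phi_\ell)\le4g(\phi_\ell)\quad\text{for }1\le\ell\le M.
$$
\end{lem}

\begin{proof}
Give a triple $(x,s,h)$ the value $V(s,h)$, and call two triples neighbours if they have the same $x$ or the same $s$. At stage $\ell=1,\dots,M$ we examine, in any order, all the triples $(x,s,\phi_\ell(x))$. A triple is accepted if its value is more than twice that of every neighbour accepted before. Let $G_x(t)$ be the sum of the values of the accepted triples $(x,s,h)$ with $h\le t$. Thus $g(\phi)$ is the total value of the family $\mathcal T(\phi)$ of accepted triples with $h\le\phi(x)$.

Pick a triple of largest value in $\mathcal T(\phi)$, delete it together with its neighbours, and repeat until nothing is left. The values of the accepted triples with a given $x$ more than double at each step, and the same holds for a given $s$. So each deletion removes at most four times the value of the triple picked. The picked triples define a matching, and $V(s,h)\le V(s,\phi(x))$ for each of them. Hence $g(\phi)\le4\nu(\phi)$.

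Now let $\pi$ be an optimal matching for $\phi_\ell$. If $(x,s)\in\pi$, the triple $(x,s,\phi_\ell(x))$ was examined at stage $\ell$. Either it was accepted, or a neighbour with at least half its value had already been accepted. All the triples accepted up to stage $\ell$ belong to $\mathcal T(\phi_\ell)$, because the sequence $(\phi_j)$ increases. Each of them is used in this way for at most two pairs of $\pi$. Hence $\nu(\phi_\ell)\le4g(\phi_\ell)$.
\end{proof}

By a profile we mean a positive, bounded, decreasing function $\psi$ on $\R_+$ with bounded support. We write
$$
D_\psi=\{(s,t)\in\R^2_+:s<\psi(t)\},\qquad\omega(\psi)=w(D_\psi)^{1/p}.
$$
If the vertical sections of a bounded set $E$ have measure $\phi(x)$, then $E^*=D_\psi$ with $\psi(t)=|\{\phi>t\}|$. We call $\psi$ the profile of $E$.

\begin{teo}\label{endpoint}
Let $w$ be a weight on $\R^2_+$ and $1\le p<\infty$. The following statements are equivalent:

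\medskip\noindent
(a) $\Lambda^{p,1}_2(w)$ is normable.

\medskip\noindent
(b) $\big\|\frac1m\sum_{j=1}^m\chi_{E_j}\big\|\le C\|\chi_{E_1}\|$ whenever $E_1^*=\dots=E_m^*$.

\medskip\noindent
(c) There is a constant $K$ such that, for all $m$,
\begin{align}
\frac1m\sum_{j=1}^m\omega(\psi_j)&\le K\,\omega\Big(\frac1m\sum_{j=1}^m\psi_j\Big)&&\text{for all profiles }\psi_1\ge\dots\ge\psi_m,\label{H}\\
\sum_{k=0}^m2^{-k}\omega\big(\psi_k(2^{-k}\,\cdot)\big)&\le K\,\omega\Big(\sum_{k=0}^m\psi_k\Big)&&\text{for all profiles }\psi_0,\dots,\psi_m.\label{V}
\end{align}
\end{teo}

\begin{proof}
Clearly (a) implies (b). Assume (b). To prove (\ref{H}) we may suppose, by monotone convergence, that the values of all the $\psi_j$ are integer multiples of some $h>0$. Let $X_i$ be the set of $x>0$ with $\lfloor mx/h\rfloor\equiv i\pmod m$, and put
$$
E_l=\bigcup_{j=1}^m\{(x,y)\in D_{\psi_j}:x\in X_{j+l}\},\qquad l=1,\dots,m.
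$$
The vertical sections of $E_l$ are intervals starting at $0$, and its horizontal section at height $t$ has measure $\frac1m\sum_j\psi_j(t)$. So every $E_l$ has profile $\frac1m\sum_j\psi_j$. The average of the $\chi_{E_l}$ is $\frac1m\sum_j\chi_{D_{\psi_j}}$. Since the sets $D_{\psi_j}$ are nested, the functional $\|\cdot\|$ of this average is the left-hand side of (\ref{H}).

To prove (\ref{V}), let $\phi_k(x)$ be the height of $D_{\psi_k}$ above $x$, and translate the functions $\phi_k$ so that their supports are disjoint. For $0\le l<2^m$ let $l_k\in\{0,\dots,2^k-1\}$ be the residue of $l$ modulo $2^k$, and put
$$
E_l=\bigcup_{k=0}^m\{(x,y):l_k\phi_k(x)<y<(l_k+1)\phi_k(x)\}.
$$
Every $E_l$ has profile $\sum_k\psi_k$. The average $f$ of the $\chi_{E_l}$ equals $2^{-k}$ on the set $\{0<y<2^k\phi_k(x)\}$, whose profile is $\psi_k(2^{-k}\,\cdot)$. Integrating over the levels $2^{-k-1}<\lambda<2^{-k}$, we see that the left-hand side of (\ref{V}) is at most $2\|f\|$. This proves (c).

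\medskip
Assume now (c). We shall prove (\ref{triangle}) with constant $192K^2$, in four steps.

\medskip\noindent
{\it Step 1: discretization.} By monotone convergence we may take the $f_j$ positive, bounded and with bounded support. Their averages over the dyadic squares of side $h$ converge to them in $L^1$ as $h\to0$, with a uniform bound and with supports in a fixed square. Rearrangement is a contraction in $L^1$, so the rearrangements converge in measure, and hence in $L^{p,1}(w)$ by dominated convergence. The same holds for the sum. We may therefore assume that the $f_j$ are constant on the squares of one grid.

Condition (c) is invariant under dilations of $w$. After a dilation and a translation, we can thus regard the $f_j$ as functions on $\N^2$ supported in $X\times X$, where $X=\{1,\dots,N\}$, and $w$ as a measure on $\N^2$. Let $f=\sum_jf_j$. It is enough to find a seminorm $L$, on the functions supported in $X\times X$, such that
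\begin{equation}\label{goal}
\|f\|\le8L(f)\qquad\text{and}\qquad L(u)\le24K^2\|u\|\quad\text{for every }u.
\end{equation}
By duality in finite dimension there is a positive function $v$, supported in $X\times X$, with
\begin{equation}\label{lin}
\sum f^*v=\|f\|,\qquad\qquad\sum|u|\,v\le\|u\|_{L^{p,1}(w)}\quad\text{for every }u\text{ on }\N^2.
\end{equation}
(If $p=1$, the restriction of $w$ will do.)

\medskip\noindent
{\it Step 2: comparison with matchings.} Let $I_i=\{2^i,\dots,2^{i+1}-1\}$ for $i\in\N_0$, and let $Y$ be the union of the $I_i$ with $2^i\le N$. Define $\nu$ by (\ref{nu}), with
$$
V(s,t)=2^{-i}\sum_{s'\in I_i}\ \sum_{t'\le t}v(s',t'),\qquad s\in I_i .
$$
For $\phi:X\to\N_0$ let $F_\phi=\{(x,t)\in X\times\N:t\le\phi(x)\}$, and let $\psi$ be the profile of $F_\phi$. On the row $t\in\N$ it takes the value $\#\{\phi\ge t\}$. We claim that
\begin{equation}\label{compare}
\tfrac12\,v(F_\phi^*)\le\nu(\phi)\le2K\omega(\psi).
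\end{equation}

List the values of $\phi$ as $\phi^*(1)\ge\dots\ge\phi^*(N)$. Then
$$
v(F_\phi^*)=\sum_{s\le N}\ \sum_{t\le\phi^*(s)}v(s,t)\le\sum_{2^i\le N}2^iV(2^i,\phi^*(2^i)).
$$
The points $x$ whose position in the list lies in $(2^{i-1},2^i]$ satisfy $\phi(x)\ge\phi^*(2^i)$, and their number is between $2^{i-1}$ and $2^i$. Matching them with distinct points of $I_i$ gives the first inequality in (\ref{compare}).

For the second, take a matching $\pi$ and put
$$
\theta_i(t)=2^{-i}\,\#\{(x,s)\in\pi:s\in I_i,\ \phi(x)\ge t\},\qquad\Theta(s,t)=\max\{\theta_i(t):2^{i+1}>s\}.
$$
The function $\Theta$ is decreasing, finitely supported, and takes rational values in $[0,1]$. Also,
$$
\sum_s\Theta(s,t)\le\sum_i2^{i+1}\theta_i(t)\le2\,\#\{\phi\ge t\}.
$$
Hence $\Theta/2=\frac1m\sum_{j=1}^m\chi_{D_{\psi_j}}$ for some profiles $\psi_1\ge\dots\ge\psi_m$ with $\frac1m\sum_j\psi_j\le\psi$. By (\ref{lin}) and (\ref{H}),
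$$
\sum_{(x,s)\in\pi}V(s,\phi(x))=\sum_i\sum_{s\in I_i}\sum_t\theta_i(t)v(s,t)\le\sum\Theta\,v\le\|\Theta\|_{L^{p,1}(w)}\le2K\omega(\psi).
$$

\medskip\noindent
{\it Step 3: the seminorm.} Write the rearrangement of $f$ in the second variable as $\sum_\ell\beta_\ell\chi_{F_{\phi_\ell}}$, with $\beta_\ell>0$ and $\phi_1\le\dots\le\phi_M$. Then $f^*=\sum_\ell\beta_\ell\chi_{F^*_{\phi_\ell}}$. Let $G_x$ and $g$ be given by Lemma~\ref{greedy} for this sequence, and let $\widehat G_x$ be the least concave majorant of $G_x$ on $\N_0$. It is increasing and vanishes at $0$. Define
$$
L(u)=\int_0^\infty\sum_{x\in X}\widehat G_x\big(\#\{y:|u(x,y)|>\lambda\}\big)\,d\lambda .
$$
For each $x$, the corresponding term is the Lorentz functional of $u(x,\cdot)$ with the decreasing weight $\widehat G_x(t)-\widehat G_x(t-1)$. So $L$ is a seminorm. By (\ref{lin}), (\ref{compare}) and Lemma~\ref{greedy},
$$
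\|f\|=\sum_\ell\beta_\ell\,v(F^*_{\phi_\ell})\le2\sum_\ell\beta_\ell\,\nu(\phi_\ell)\le8\sum_\ell\beta_\ell\,g(\phi_\ell)\le8L(f).
$$

\medskip\noindent
{\it Step 4: the upper bound for $L$.} Let $t\in\N$ and $B=\max_{k\ge0}2^{-k}G_x(2^kt)$. We have $G_x(\tau)\le B$ if $\tau\le t$, and $G_x(\tau)\le2^kB\le2B\tau/t$ if $2^{k-1}t<\tau\le2^kt$ with $k\ge1$. Thus $B+2B\tau/t$ is an affine majorant of $G_x$, and $\widehat G_x(t)\le3B$.

Given $\phi:X\to\N_0$, we can therefore split $X$ into finitely many disjoint sets $A_k$, $k\ge0$, such that
$$
\widehat G_x(\phi(x))\le3\cdot2^{-k}G_x(2^k\phi(x)),\qquad x\in A_k.
$$
Let $\psi$ and $\psi_k$ be the profiles of $F_\phi$ and $F_{\phi\chi_{A_k}}$. Then $\sum_k\psi_k=\psi$, and $F_{2^k\phi\chi_{A_k}}$ has profile $\psi_k(2^{-k}\,\cdot)$. Using Lemma~\ref{greedy}, (\ref{compare}) and (\ref{V}), in this order, we obtain
\begin{align*}
\sum_x\widehat G_x(\phi(x))&\le3\sum_k2^{-k}g(2^k\phi\chi_{A_k})\le12\sum_k2^{-k}\nu(2^k\phi\chi_{A_k})\\
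&\le24K\sum_k2^{-k}\omega\big(\psi_k(2^{-k}\,\cdot)\big)\le24K^2\omega(\psi).
\end{align*}
We apply this with $\phi(x)=\#\{y:|u(x,y)|>\lambda\}$, for which $D_\psi=\{u^*>\lambda\}$, and integrate in $\lambda$. The result is the second inequality in (\ref{goal}).
\end{proof}

\begin{obs}
In one dimension a profile is just a number. Condition (\ref{H}) then says that $W^{1/p}$ is equivalent to a concave function, which is $w\in R_p$. Condition (\ref{V}) is new in the plane. It relates the growth of $w$ in the vertical direction to its additivity in the horizontal one.
\end{obs}

For product weights this relation becomes a simple alternative, which holds in all dimensions.

\begin{cor}\label{product}
Let $w(x)=w_1(x_1)\cdots w_n(x_n)$. Then $\Lambda^1_n(w)$ is normable if and only if there is $m\in\{1,\dots,n\}$ such that
$$
W_i(t)\approx t\ \text{ for }i<m,\qquad w_m\in R_1,\qquad w_i\in B_1\ \text{ for }i>m.
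$$
\end{cor}

\begin{proof}
Suppose that the space is normable. Consider functions of one or two variables, multiplied by the characteristic function of a large cube in the others. They show that $\Lambda^1(w_i)$ is normable for each $i$, and that $\Lambda^1_2(w_i(s)w_j(t))$ is normable for $i<j$. Hence every $w_i$ is in $R_1$, and $W_i>0$ on $\R_+$.

Assume that $w_j\notin B_1$. For every $N$ there is then some $t$ with $W_j(2^Nt)>2^{N-1}W_j(t)$, since otherwise iteration would give $w_j\in R_r$ for some $r<1$. As $w_j\in R_1$, it follows that $W_j(t)\le C2^{-k}W_j(2^kt)$ for $1\le k\le N$. Let $i<j$. Condition (\ref{V}), with $\psi_0=0$ and $\psi_1=\dots=\psi_N=s\chi_{(0,t)}$, now gives
$$
NW_i(s)\le CW_i(Ns),\qquad s>0,\ N\in\N.
$$
Together with $w_i\in R_1$, this shows that $W_i(s)\approx s$. So we can take for $m$ the last index with $w_m\notin B_1$, or $m=1$ if there is none.

Conversely, assume the conditions. By Hardy's lemma in each variable and Theorem~\ref{classical}~(iii), we may suppose that $w_i=1$ for $i<m$ and that $w_m$ is decreasing. Let $f^\circ$ and $f^{\circ\circ}$ be the iterated rearrangement and the iterated maximal function of $f$ in the last $n-m$ variables. Rearranging in $x'=(x_1,\dots,x_{m-1})$ does not change integrals with respect to $dx'$, so
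$$
\|f\|_{\Lambda^1_n(w)}=\int_{\R^{m-1}}\int_{\R_+^{n-m}}\|f^\circ(x',\cdot,t)\|_{\Lambda^1(w_m)}\prod_{i>m}w_i(t_i)\,dt\,dx'.
$$
Replacing $f^\circ$ by $f^{\circ\circ}$ gives a larger functional, which is a norm. By Lemma~\ref{iterated} and Minkowski's inequality, $\|f^{\circ\circ}(x',\cdot,t)\|_{\Lambda^1(w_m)}$ is bounded by the Hardy operator applied to the decreasing function $t\mapsto\|f^\circ(x',\cdot,t)\|_{\Lambda^1(w_m)}$. Since $w_i\in B_1$ for $i>m$, the two functionals are equivalent.
\end{proof}

We end with some weights for which $\Lambda^1_2(w)$ behaves unlike the classical space.

\begin{eje}\label{examples}
(i) Let $w(s,t)=s^{-1/2}$. By Corollary~\ref{product}, $\Lambda^1_2(w)$ is not normable, although both factors of $w$ are decreasing. Here $c_w(E)$ is a Lorentz norm of the function $x\mapsto|\{y:(x,y)\in E\}|$, so $c_w\in R_1$.

\medskip\noindent
(ii) For the same weight, $S:L^1_{\rm dec}(w)\to L^{1,\infty}(w)$ is bounded. Indeed, the average in $s$ is bounded on $L^1_{\rm dec}(w)$ because $s^{-1/2}\in B_1$, and the average in $t$ is of weak type $(1,1)$ on each vertical line. On the other hand, $w=1$ gives the space $L^1$, and the weak type fails \cite{BKPS}. Thus the weak-type inequality, which characterizes the normability of $\Lambda^1(w)$, is neither sufficient nor necessary in the plane.

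\medskip\noindent
(iii) Let $p=1$ and $w(s,t)=s^{-2}\chi_{\{s^2<t<2s^2\}}$. Then $\omega(\psi)\approx\varrho(\psi)$, where $\varrho(\psi)=\sup\{s>0:\psi(s^2)\ge s\}$ and $\varrho(0)=0$. Since $\varrho(\psi(2^{-k}\,\cdot))\le2^{k/2}\varrho(\psi)$, condition (\ref{V}) holds. If $\psi=\frac1m\sum_j\psi_j$ and $b=\varrho(\psi)>0$, then $\varrho(\psi_j)\le2b+\psi_j(4b^2)$ and $\psi(4b^2)\le2b$, which gives (\ref{H}). So $\Lambda^1_2(w)$ is normable.

However, no weight $\tilde w$ that decreases in $s$ satisfies $\tilde w(D)\approx w(D)$ on decreasing sets. Otherwise, for a large fixed $M$, every strip $(0,\ell)\times(\ell^2/M,\ell^2)$ would have $\tilde w$-measure at least $\ell/C$. For $\ell\ge1$, its part in $\{s<1\}$ would then have measure at least $1/C$. Summing over $\ell^2=M^j$ contradicts $w((0,1)\times\R_+)=1$.

\medskip\noindent
(iv) Let $w(s,t)=s^{-1/2}t^{-1/3}$, so that $\Lambda^1_2(w)$ is normable by Corollary~\ref{product}. We claim that $c_w$ is not equivalent to any capacity $c$ which is strongly subadditive, that is, which satisfies $c(E\cup F)+c(E\cap F)\le c(E)+c(F)$. So Choquet's theorem has no version for equivalent norms, whereas Theorem~\ref{classical}~(iii) provides one in the classical case.

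Suppose that such a $c$ exists, and restrict it to unions of unit squares in $(0,N)^2$. By averaging, we may assume that $c$ is invariant under permutations of the columns, and of the squares within each column. Let $A$ be the bottom row and $B$ the first column. By symmetry and strong subadditivity, adding any square of $B$ to $A\setminus B$ increases $c$ by at most $c(A)/N$. Hence $c(B)\le2c(A)$. But $c(B)\approx N^{2/3}$ and $c(A)\approx N^{1/2}$, a contradiction for large $N$.
\end{eje}

\end{document}
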